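\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}

\newcommand{\TL}{\mathsf{TL}}
\newcommand{\dTL}{\mathsf{dTL}}
\newcommand{\sI}{\mathsf I}
\newcommand{\sP}{\mathsf P}
\newcommand{\sS}{\mathsf S}
\newcommand{\sB}{\mathsf B}
\newcommand{\xf}{\times_{\!f}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\ch}{ch}

\title[Fusion of irreducible Temperley-Lieb modules]{A short derivation of the fusion rules for irreducible modules of the regular and dilute Temperley-Lieb algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Read and Saleur defined a lattice analogue of conformal fusion by inducing modules along the tower of Temperley-Lieb algebras. Bellet\^ete [arXiv:1505.02112] computed this product for pairs of irreducible modules at roots of unity, in both the regular and the dilute family, and found among the results fusion rules of the Virasoro minimal models. His proof is a long chain of inductions through several other classes of indecomposable modules.

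We give a short proof of these rules. Each irreducible module is described by one morphism between tilting modules of $U_q(\mathfrak{sl}_2)$, and fusion is computed by tensoring the two morphisms. The argument uses no induction and no auxiliary fusion rule, and it treats both families and all roots of unity together.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Temperley-Lieb algebra $\TL_n$ acts on loop models and spin chains with $n$ sites, and its dilute version $\dTL_n$ acts on models whose sites may be empty. At roots of unity, the scaling limits of these models are expected to be logarithmic conformal field theories. One test of this expectation is to build lattice counterparts of operations on Virasoro modules. For fusion, Read and Saleur \cite{RS} proposed to join two chains and to induce the corresponding modules to the algebra of the longer chain. This product was later placed in a categorical setting in \cite{GS,BSA2}.

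Gainutdinov and Vasseur \cite{GV} studied it for standard, projective and irreducible modules of the regular family. They used the structure of the XXZ chain as a bimodule over $\TL_n$ and the quantum group. Bellet\^ete \cite{Bel} worked without the quantum group and included the dilute family. His computation culminates in the product of two irreducible modules \cite[\S6.10]{Bel}. To reach it, he successively determines products of projective, standard, irreducible and zigzag modules, starting from the known induction rules for each class, and then calls on an adjoint operation, the fusion quotient.

Our purpose is to obtain this final result directly. We return to the quantum group, but we do not need the bimodule structure of the chain. The projective Temperley-Lieb modules correspond to tilting modules, so a projective presentation corresponds to a morphism of tilting modules. For an irreducible module to the left of the first critical line, this morphism is a \emph{surjection from a projective} module of the quantum group. For one to the right, it is a \emph{projective presentation}, up to a composition factor that does not affect the product. Both properties survive tensor products. The theorem thus reduces to the decomposition of a product of two irreducible modules of the quantum group, which is read off from characters.

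Several ingredients have earlier sources. Turning fusion into a tensor product is the idea of \cite{RS,GV}, and fusing two presentations is the starting point of \cite[\S6]{Bel}. The dilute chain below is the one used by Benkart and Halverson \cite{BH} for the Motzkin algebra. Tensor products of irreducible modules of the quantum group are known \cite{BFGT}; we reprove what we need. The link between the minimal model rules and Andersen's reduced tensor product \cite{An} is developed in \cite{ILZ}. Finally, McRae and Yang \cite{MY} study a category of affine $\mathfrak{sl}_2$-modules whose projective objects are the tilting modules. Their tensor functor to the quantum group kills exactly the modules of the simple vertex algebra, and the same dichotomy organises our proof. What we add is Corollary \ref{cor:main} and its use, through Lemma \ref{lem:irr}, to compute the products of irreducible modules.

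Section \ref{sec:recall} states the facts that we take from the literature. Section \ref{sec:fusion} expresses fusion in terms of morphisms of tilting modules, and section \ref{sec:irr} proves the main result, Theorem \ref{thm:main}. Section \ref{sec:standard}, which is not needed for it, recovers the two other theorems of \cite{Bel}, on the semisimple case and on the product of a standard and a projective module.

\section{Temperley-Lieb algebras and the quantum group}\label{sec:recall}

\emph{The two propositions of this section are standard and are quoted without proof. They describe individual modules and morphisms, and contain no fusion rule.}

All modules are finite dimensional over $\mathbb C$. Let $\beta=q+q^{-1}$, where $q^2$ has finite order $\ell\ge2$. An integer $s\ge0$ is \emph{small} if $s<\ell-1$, \emph{large} if $s\geq \ell-1$, and \emph{critical} if $\ell$ divides $s+1$. A non-critical integer has the form $s=a\ell+i$ with $i$ small. Its reflections in the neighbouring critical lines are
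\[
s^+=(a+2)\ell-2-i,\qquad s^-=a\ell-2-i,
\]
the second being defined only for $s$ large. They have the parity of $s$, and $s^{++}=s+2\ell$. We write $\langle x,y\rangle$ for the set of integers $t$ with $x\le t\le y$ and $t\equiv y \bmod 2$.

\subsection{The algebras and their irreducible modules}

An $n$-diagram consists of two columns of $n\geq 1$ points. Some points are vacancies, and the others are joined in pairs by non-crossing strings. Diagrams are multiplied by concatenation. A closed loop gives a factor $\beta$, and the product vanishes if a string meets a vacancy. The diagrams form a basis of $\dTL_n$, and those without vacancies form a basis of $\TL_n$. Throughout, $A_n$ denotes either of these two families.

Let $J_s\subset A_n$ be the ideal spanned by the diagrams with at most $s$ strings joining the two columns, with $J_{-1}=0$. Let $\sS_{n,s}$ be the standard module with $s$ defects. A label $s$ is \emph{allowed} for $A_n$ if $0\le s\le n$ and, in the regular family, $s\equiv n \bmod 2$ and $(\ell,s)\ne(2,0)$.

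\begin{Prop}[\cite{RSA,BSA}]\label{prop:TL}
The irreducible $A_n$-modules are the heads $\sI_{n,s}$ of the $\sS_{n,s}$, for $s$ allowed. They satisfy $J_{s-1}\sI_{n,s}=0$ and $J_s\sI_{n,s}\ne0$. If $i$ is small and $i,i^+$ are allowed, there is a unique module $\sB^1_{n,i}$, up to isomorphism, which fits in a non-split exact sequence
\[
0\longrightarrow \sI_{n,i}\longrightarrow \sB^1_{n,i}\longrightarrow \sI_{n,i^+}\longrightarrow0 .
\]
\end{Prop}

The projective cover of $\sI_{n,s}$ is written $\sP_{n,s}$. In the regular family with $\ell=2$ we set $\sB^1_{n,0}=\sI_{n,2}$.

\subsection{Tilting modules}

Let $\cC$ be the category of type 1 modules over Lusztig's quantum group $U_{-q}(\mathfrak{sl}_2)$. Its tensor product is exact. Since $\cC$ is rigid, the product of a projective object with any object, in either order, is projective. The character $\ch M\in\mathbb Z[z^{\pm1}]$ records the weights of $M$, and is additive and multiplicative. The polynomials $\chi_s(z)=z^s+z^{s-2}+\dots+z^{-s}$ obey the Clebsch-Gordan rule
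\[
\chi_a\chi_b=\sum_{c\in\langle|a-b|,a+b\rangle}\chi_c .
\]
Let $L(s)$ be the irreducible module of highest weight $s\ge 0$, and let $V=L(1)$. The tilting module $T(s)$ is the indecomposable summand of $V^{\otimes s}$ containing the weight $s$.

\begin{Prop}\label{prop:U}\leavevmode
\begin{enumerate}
\item The planar diagrams without vacancies from $a$ points to $b$ points give a basis of $\Hom_{\cC}(V^{\otimes a},V^{\otimes b})$. Composition is concatenation, with loop weight $\beta$, and the tensor product is juxtaposition.
\item For $a\ge0$ and $0\le i<\ell$, $\ch L(a\ell+i)=\chi_a(z^\ell)\chi_i(z)$.
\item Every summand of a tensor power of $V$ is a direct sum of modules $T(s)$. The indecomposable projective objects of $\cC$ are the $T(s)$ with $s$ large. If $s$ is small or critical, $T(s)=L(s)$ has character $\chi_s$. If $s$ is non-critical, $T(s^+)$ has character $\chi_s+\chi_{s^+}$, and its radical and socle series both have the layers
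\[
L(s),\qquad L(s^-)\oplus L(s^+),\qquad L(s),
\]
where $L(s^-)$ is omitted for $s$ small.
\end{enumerate}
\end{Prop}

Part (1) is Schur-Weyl duality \cite{DPS}; see \cite[\S2.3]{Os} for this form. For (2) see \cite[\S2.5]{Os}, and for (3) see \cite[\S2]{AT} and \cite[\S6.1]{MY}. Both $\ch L(s)$ and $\ch T(s)$ have leading term $z^s$. A character therefore determines the composition factors of any module, and it determines a direct sum of $T(s)$'s up to isomorphism.

\section{The fusion product}\label{sec:fusion}

Stacking diagrams embeds $A_n\otimes A_m$ in $A_N$, where from now on $N=n+m$. The fusion of an $A_n$-module $\mathsf M$ with an $A_m$-module $\mathsf M'$ is
\[
\mathsf M\xf\mathsf M'=A_N\otimes_{A_n\otimes A_m}(\mathsf M\otimes_{\mathbb C}\mathsf M').
\]
It is right exact in each argument.

\subsection{Fusion of projective modules}

Set $X=V$ in the regular family and $X=V\oplus L(0)$ in the dilute one. In the second case $X^{\otimes n}$ is a direct sum of tensor powers of $V$, one for each choice of vacant sites. Reading diagrams from left to right, Proposition \ref{prop:U}(1) thus gives, in both families,
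\[
A_n\simeq\End_{\cC}(X^{\otimes n})^{\mathrm{op}},
\]
and stacking corresponds to the tensor product of morphisms. We obtain an additive functor
\[
H_n=\Hom_{\cC}(X^{\otimes n},-)
\]
from $\cC$ to left $A_n$-modules.

Let $\cT_n$ be the full subcategory of direct sums of summands of $X^{\otimes n}$. If $T$ is the image of an idempotent $e\in A_n$, then $H_nT\simeq A_ne$. Hence, as in \cite[\S II.2]{ARS},
\begin{equation}\label{eq:yoneda}
\Hom_{A_n}(H_nT,H_nM)\simeq\Hom_{\cC}(T,M)\qquad(T\in\cT_n,\ M\in\cC),
\end{equation}
and $H_n$ is an equivalence from $\cT_n$ to the projective $A_n$-modules.

\begin{Prop}\label{prop:proj}\leavevmode
\begin{enumerate}
\item $T(s)$ belongs to $\cT_n$ if and only if $s$ is allowed for $A_n$, and then $H_nT(s)\simeq\sP_{n,s}$.
\item $H_nT\xf H_mT'\simeq H_N(T\otimes T')$, naturally in $T\in\cT_n$ and $T'\in\cT_m$.
\end{enumerate}
\end{Prop}

\begin{proof}
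(1) Let $e\in A_n$ be a primitive idempotent, with image $T(s)$. By Proposition \ref{prop:U}(1), $J_t$ consists of the maps that factor through a direct sum of modules $V^{\otimes t'}$ with $t'\le t$. So $e\in J_s$, while $e\notin J_{s-1}$ because its image contains the weight $s$. By Nakayama's lemma, an ideal contains $e$ if and only if it acts non-trivially on the head of $A_ne$. This head is therefore $\sI_{n,s}$. Every indecomposable projective module has the form $A_ne$, so every allowed label occurs.

(2) The map $a\otimes(u\otimes v)\mapsto(u\otimes v)\circ a$ is natural in $T$ and $T'$. It is an isomorphism for $T=X^{\otimes n}$ and $T'=X^{\otimes m}$, hence also for direct sums of their summands.
\end{proof}

\subsection{Fusion of cokernels}

For any morphism $f:M_1\to M_0$ in $\cC$, define the $A_n$-module
\[
C_n(f)=\Coker\big(H_nM_1\longrightarrow H_nM_0\big).
\]
Its composition factors are found by applying the exact functor $\Hom(\sP_{n,t},-)$. By \eqref{eq:yoneda}, for every allowed $t$,
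\begin{equation}\label{eq:mult}
[C_n(f):\sI_{n,t}]=\dim\Coker\big(\Hom(T(t),M_1)\longrightarrow\Hom(T(t),M_0)\big).
\end{equation}
Given a second morphism $g:M_1'\to M_0'$, put
\[
f\,\square\,g=(f\otimes1,\,1\otimes g):\ (M_1\otimes M_0')\oplus(M_0\otimes M_1')\longrightarrow M_0\otimes M_0' .
\]
Its cokernel in $\cC$ is $\Coker f\otimes\Coker g$.

\begin{Prop}\label{prop:box}
If $f$ lies in $\cT_n$ and $g$ lies in $\cT_m$, then $C_n(f)\xf C_m(g)\simeq C_N(f\,\square\,g)$.
\end{Prop}

\begin{proof}
By right exactness, the left side is the cokernel of
\[
(H_nM_1\xf H_mM_0')\oplus(H_nM_0\xf H_mM_1')\longrightarrow H_nM_0\xf H_mM_0'.
\]
Proposition \ref{prop:proj}(2) identifies this map with $H_N(f\,\square\,g)$.
\end{proof}

Two kinds of morphism will be used. For $M\in\cC$, choose an exact sequence
\[
Q_1\overset{g}{\longrightarrow}Q_0\overset{\pi}{\longrightarrow}M\longrightarrow0
\]
with $Q_0,Q_1$ projective in $\cC$, and set
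\[
K_n(M)=C_n(\pi),\qquad G_n(M)=C_n(g).
\]
Neither module depends on the choices. Indeed, $K_n(M)$ is the quotient of $H_nM$ by the maps that factor through a projective object, and $G_n$ is the zeroth left derived functor of $H_n$. Both functors are additive, and
\begin{equation}\label{eq:onproj}
K_n(Q)=0,\qquad G_n(Q)=H_nQ\qquad\text{for $Q$ projective.}
\end{equation}

\begin{Coro}\label{cor:main}
Let $f$ be a morphism in $\cT_n$, and let $M\in\cC$ have a projective presentation $g$ lying in $\cT_m$. Then
\[
C_n(f)\xf G_m(M)\simeq G_N(\Coker f\otimes M),
\]
and similarly with the factors in the opposite order.
\end{Coro}

\begin{proof}
The source and target of $f\,\square\,g$ are projective, because those of $g$ are. So $f\,\square\,g$ is a projective presentation of $\Coker f\otimes M$, and Proposition \ref{prop:box} applies.
\end{proof}

\section{Fusion of irreducible modules}\label{sec:irr}

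It remains to decompose the product of two $L$'s and to evaluate $K_n$ and $G_n$ on the summands.

\subsection{Tensor products}

For $i,j$ small, let
\[
\Sigma(i,j)=\big\langle|i-j|,\ \min(i+j,\,2\ell-4-i-j)\big\rangle,\qquad \Pi(i,j)=\langle0,\ i+j-\ell+1\rangle .
\]
The elements of both sets are small.

\begin{Lem}\label{lem:tensor}
For $a,b\ge0$ and $i,j$ small,
\[
L(a\ell+i)\otimes L(b\ell+j)\simeq\bigoplus_{c\in\langle|a-b|,a+b\rangle}\Big(\bigoplus_{\sigma\in\Sigma(i,j)}L(c\ell+\sigma)\ \oplus\bigoplus_{\tau\in\Pi(i,j)}T\big((c+1)\ell-1+\tau\big)\Big).
\]
\end{Lem}

\begin{proof}
Suppose first that $a=b=0$. Then $L(i)\otimes L(j)$ is a summand of $V^{\otimes(i+j)}$, so it is determined by its character $\sum_{s\in\langle|i-j|,i+j\rangle}\chi_s$. The large indices in this sum are the $\ell-1+\tau$ with $\tau\in\Pi(i,j)$. For $\tau>0$ the index $\ell-1-\tau$ also occurs, since $2\ell-2-i-j\ge|i-j|$, and the two terms add up to $\ch T(\ell-1+\tau)$. The small indices left over form $\Sigma(i,j)$. This proves the formula in this case.

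Suppose next that $i=j=0$. By Proposition \ref{prop:U}(2), the composition factors of $L(a\ell)\otimes L(b\ell)$ are the $L(c\ell)$ with $c\in\langle|a-b|,a+b\rangle$. By Proposition \ref{prop:U}(3), $L(s)$ has non-split extensions only with $L(s^\pm)$. For $s=c\ell$, the differences $s^\pm-s$ are $2\ell-2$ and $-2$, which are not multiples of $2\ell$. The product is therefore the direct sum of its composition factors.

In general, comparing characters gives
\[
L(c\ell)\otimes L(\sigma)\simeq L(c\ell+\sigma)\simeq L(\sigma)\otimes L(c\ell)\qquad(\sigma\text{ small}).
\]
The product to be computed is thus $L(i)\otimes L(a\ell)\otimes L(b\ell)\otimes L(j)$, which is isomorphic to $\bigoplus_c L(c\ell)\otimes L(i)\otimes L(j)$. After inserting the first case, only the terms $L(c\ell)\otimes T(\ell-1+\tau)$ remain to be identified. They are projective, so it suffices to check that
\begin{equation}\label{eq:char}
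\chi_c(z^\ell)\,\ch T(\ell-1+\tau)=\ch T\big((c+1)\ell-1+\tau\big)\qquad(0\le\tau<\ell).
\end{equation}
For $\tau=0$ this is the identity $\chi_c(z^\ell)\chi_{\ell-1}(z)=\chi_{(c+1)\ell-1}(z)$. For $\tau>0$ it is the same identity multiplied by $z^\tau+z^{-\tau}$.
\end{proof}

\subsection{The irreducible modules as cokernels}

For $s$ non-critical, Proposition \ref{prop:U}(3) gives the projective presentation
\[
Q_s\overset{g_s}{\longrightarrow}T(s^+)\overset{\pi_s}{\longrightarrow}L(s)\longrightarrow0,\qquad
Q_s=\begin{cases}T(s^{++}),& s\text{ small},\\ T(s^{++})\oplus T(s),& s\text{ large}.\end{cases}
\]

\begin{Lem}\label{lem:irr}
Let $s$ be non-critical.
\begin{enumerate}
\item If $s$ is small and allowed for $A_n$, then $K_n(L(s))\simeq\sI_{n,s}$.
\item If $s^+$ is allowed for $A_n$, then $G_n(L(s))$ is isomorphic to $\sI_{n,s^+}$ for $s$ large, and to $\sB^1_{n,s}$ for $s$ small.
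\end{enumerate}
\end{Lem}

\begin{proof}
We count composition factors with \eqref{eq:mult}. Recall that $T(t)$ is projective for $t$ large and equals $L(t)$ for $t$ small.

(1) Take $f=\pi_s$. A large $t$ contributes nothing, since maps from a projective object lift along $\pi_s$. Among the small $t$, only $t=s$ has $\Hom(L(t),L(s))\neq0$. It contributes $1$, because $\pi_s$ does not split.

(2) Take $f=g_s$. For $t$ large, $\Hom(T(t),-)$ is exact, so the multiplicity is $\dim\Hom(T(t),L(s))=\delta_{t,s^+}$. For $t$ small, $\dim\Hom(L(t),T(s^+))=\delta_{t,s}$, since $T(s^+)$ has socle $L(s)$. This settles the case of large $s$.

If $s$ is small, then $\Hom(L(s),Q_s)=0$, since $Q_s$ has socle $L(s^+)$. So $\sI_{n,s}$ also occurs once, provided that $s$ is allowed. As $G_n(L(s))$ is a quotient of $H_nT(s^+)=\sP_{n,s^+}$, its head is $\sI_{n,s^+}$, and it is therefore $\sB^1_{n,s}$.
\end{proof}

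\subsection{Fusion of two irreducible modules}

Call $\sI_{n,s}$ \emph{stable} if $s$ is allowed and non-critical, and $n\ge s^+$. This is the standing assumption of \cite[\S6.1]{Bel}; the other irreducible modules are standard modules.

Here is how the computation goes for $\sI_{n,11}\xf\sI_{m,10}$ when $\ell=5$. Since $11=7^+$ and $10=8^+$, the two factors are $G_n(L(7))$ and $G_m(L(8))$. Lemma \ref{lem:tensor} gives
\[
L(7)\otimes L(8)\simeq L(1)\oplus T(5)\oplus L(11)\oplus T(15).
\]
Applying $G_N$, the product is $\sB^1_{N,1}\oplus\sP_{N,5}\oplus\sI_{N,17}\oplus\sP_{N,15}$ whenever the factors are stable.

\begin{Thm}\label{thm:main}
In either family, let $\ell\ge2$ and $0\le i,j\le\ell-2$. Assume that the modules on the left sides below are stable, and let $N=n+m$.
\begin{enumerate}
\item To the left of the first critical line,
\[
\sI_{n,i}\xf\sI_{m,j}\simeq\bigoplus_{\sigma\in\Sigma(i,j)}\sI_{N,\sigma}.
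\]
\item If $s$ is large, then $\sI_{n,i}\xf\sI_{m,s}=0$, and likewise in the opposite order.
\item If $k,r\ge2$, then
\[
\sI_{n,k\ell-2-i}\xf\sI_{m,r\ell-2-j}\simeq\bigoplus_{p\in\langle|k-r|+2,\,k+r-2\rangle}\Big(\bigoplus_{\sigma\in\Sigma(i,j)}\mathsf D_{p,\sigma}\ \oplus\bigoplus_{\tau\in\Pi(i,j)}\sP_{N,(p-1)\ell-1+\tau}\Big).
\]
Here $\mathsf D_{p,\sigma}=\sI_{N,p\ell-2-\sigma}$ for $p>2$, and $\mathsf D_{2,\sigma}=\sB^1_{N,\sigma}$. The value $p=2$ occurs exactly when $k=r$.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) By Lemma \ref{lem:irr}(1), the factors are $C_n(\pi_i)$ and $C_m(\pi_j)$. By stability, $\pi_i$ lies in $\cT_n$ and $\pi_j$ lies in $\cT_m$. The morphism $\pi_i\,\square\,\pi_j$ is a surjection from a projective object onto $L(i)\otimes L(j)$. Proposition \ref{prop:box} thus gives
\[
\sI_{n,i}\xf\sI_{m,j}\simeq K_N\big(L(i)\otimes L(j)\big).
\]
Now apply Lemma \ref{lem:tensor}. The projective summands are killed by $K_N$. Each $L(\sigma)$ is a summand of an object of $\cT_N$, so $\sigma$ is allowed and $K_N(L(\sigma))\simeq\sI_{N,\sigma}$.

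(2) For $s$ large and allowed, $\sP_{m,s}=G_m(T(s))$, with the presentation $0\to T(s)$. Since $\Coker\pi_i=0$, Corollary \ref{cor:main} gives $\sI_{n,i}\xf\sP_{m,s}=0$. By right exactness,
\begin{equation}\label{eq:kill}
\sI_{n,i}\xf\mathsf M=0\qquad\text{for every quotient $\mathsf M$ of $\sP_{m,s}$.}
\end{equation}
The same argument applies in the opposite order.

(3) Put $u=(k-2)\ell+i$ and $v=(r-2)\ell+j$, so that the factors are $\sI_{n,u^+}$ and $\sI_{m,v^+}$. Stability says that $n\ge u^{++}$ and $m\ge v^{++}$. Hence $g_u$ lies in $\cT_n$ and $g_v$ lies in $\cT_m$.

By Lemma \ref{lem:irr}(2) there are surjections $G_n(L(u))\to\sI_{n,u^+}$ and $G_m(L(v))\to\sI_{m,v^+}$. Each kernel is zero or a stable irreducible module with a small label. All four modules in these surjections are quotients of $\sP_{n,u^+}$ or $\sP_{m,v^+}$. By \eqref{eq:kill} and right exactness, fusing the surjections one at a time therefore gives isomorphisms. With Corollary \ref{cor:main},
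\[
\sI_{n,u^+}\xf\sI_{m,v^+}\simeq G_n(L(u))\xf G_m(L(v))\simeq G_N\big(L(u)\otimes L(v)\big).
\]
Decompose the tensor product by Lemma \ref{lem:tensor} and set $p=c+2$, so that $(c\ell+\sigma)^+=p\ell-2-\sigma$. The labels $p\ell-2-\sigma$ and $(p-1)\ell-1+\tau$ are positive, congruent to $u+v$ modulo $2$, and at most $u^{++}+v^{++}\le N$. They are thus allowed for $A_N$. By Lemma \ref{lem:irr}(2), $G_N$ sends $L(c\ell+\sigma)$ to $\mathsf D_{p,\sigma}$. By \eqref{eq:onproj} and Proposition \ref{prop:proj}(1), it sends $T((c+1)\ell-1+\tau)$ to $\sP_{N,(p-1)\ell-1+\tau}$.
\end{proof}

Parts (1) and (3) are the two theorems of \cite[\S6.10]{Bel}. Under $\sI_{n,i}\mapsto\phi_{1,1+i}$, part (1) is the fusion rule for the first row of the Kac table of the minimal model $M(p',\ell)$. Some condition on $n$ and $m$ is necessary: for $\ell=3$, $\sI_{2,0}=\sP_{2,0}$, and its square $\sP_{4,0}$ is not irreducible.

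\section{Fusion of standard and projective modules}\label{sec:standard}

By Proposition \ref{prop:proj}, $\sP_{n,s}\xf\sP_{m,t}$ is found by expanding $\ch T(s)\ch T(t)$ in the characters of the $T$'s. Since $\chi_s$ is a Chebyshev polynomial in $z+z^{-1}$, this is the polynomial rule of \cite[\S4]{Bel}.

If $q=\pm1$ or $q$ is not a root of unity, the algebras and the category $\cC$ are semisimple, with $\sS_{n,s}=\sP_{n,s}$ and $\ch T(s)=\chi_s$. Proposition \ref{prop:proj} holds with the same proof, and gives the theorem of \cite[\S4.5]{Bel}:
\[
\sS_{n,s}\xf\sS_{m,t}\simeq\bigoplus_{c\in\langle|s-t|,s+t\rangle}\sS_{N,c}.
\]

We return to $\ell\ge2$ for the theorem of \cite[\S5.1]{Bel}. Write $\sP_s\xf\sP_t$ for the $A_N$-module $H_N(T(s)\otimes T(t))$. By Proposition \ref{prop:proj}, it is the fusion of the two projective modules for any splitting of $N$ in which they exist.

\begin{Thm}
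Let $a,b\ge1$, $0<i<\ell$ and $0\le j<\ell$, and suppose that the two labels on the left are allowed. Then
\begin{multline*}
\sS_{n,a\ell-1+i}\xf\sP_{m,b\ell-1+j}\simeq\bigoplus_{c\in\langle|a-b|+1,\,a+b-1\rangle}\big(\sP_{c\ell-1+j}\xf\sP_{\ell-1-i}\big)\\
\oplus\bigoplus_{c\in\langle|a-b+1|+1,\,a+b\rangle}\big(\sP_{c\ell-1+j}\xf\sP_{i-1}\big).
\end{multline*}
\end{Thm}

\begin{proof}
Let $t=a\ell-1+i$. The standard filtration of $\sP_{n,t}$ \cite{RSA,BSA} is
\[
0\longrightarrow\sS_{n,t^-}\longrightarrow\sP_{n,t}\longrightarrow\sS_{n,t}\longrightarrow0 .
\]
It shows that $\sS_{n,t}\simeq C_n(f)$ for a non-zero morphism $f:T(t^-)\to T(t)$ in $\cT_n$. The one exception is $t=\ell=2$ in the regular family. There $\sS_{n,0}\simeq\sI_{n,2}$, and $f$ is instead a non-zero, non-invertible endomorphism of $T(2)$.

By Proposition \ref{prop:U}(3), the image of $f$ is the socle of $T(t)$ if $t^-$ is small. Otherwise it has head $L(t^{--})$ and length two. In both cases $\Coker f$ has the composition factors $L(t^-)$ and $L(t)$, so
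\[
\ch\Coker f=\chi_{a-1}(z^\ell)\chi_{\ell-1-i}(z)+\chi_a(z^\ell)\chi_{i-1}(z).
\]
By Corollary \ref{cor:main} and \eqref{eq:onproj}, the product is $H_N(Q)$, where $Q=\Coker f\otimes T(b\ell-1+j)$ is projective and hence determined by its character. By \eqref{eq:char}, $\ch T(b\ell-1+j)=\chi_{b-1}(z^\ell)\ch T(\ell-1+j)$. The Clebsch-Gordan rule in the variable $z^\ell$, followed by \eqref{eq:char} again, gives the two sums.
\end{proof}

\section{Conclusion}

In both families, the fusion of two stable irreducible modules is the image of a tensor product $L(u)\otimes L(v)$ under one of two functors, or is zero. To the left of the first critical line the functor is $K_N$. It discards projective summands, which produces the truncation in the minimal model rules. To the right the functor is $G_N$. It sends the small irreducible modules of the quantum group to the modules $\sB^1_{N,\sigma}$, which explains why these appear exactly when $k=r$.

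The other intermediate formulas of \cite{Bel}, such as the products of two non-projective standard modules and those involving longer zigzag modules, are neither used nor reproved here. Proposition \ref{prop:box} does apply to them, since every $A_n$-module has the form $C_n(f)$ with $f$ in $\cT_n$. It would be interesting to use it to complete the fusion table for all indecomposable modules.

\end{document}
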